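# An explicit barrier for the parabolic Dirichlet problem with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidalgo-Palencia, Hutcheson and Kasel proved that parabolic measure exists, and that the Hölder Dirichlet problem is well posed, for divergence form operators with bounded measurable coefficients in any open set with a time-backwards capacity density condition. We give a short proof of their three main theorems. At each boundary point $\xi$, an explicit series of potentials defines a solution comparable to $\|z-\xi\|^\alpha$ on the whole domain. Checking this needs only interior estimates and geometric series. The theorems then follow by comparison, for bounded and unbounded sets at once.

## 1. The theorem

Write $z=(x,t)\in\mathbb R^n\times\mathbb R$ and $\|z\|=\max(|x|,|t|^{1/2})$. All distances refer to the metric $\|z-z'\|$. Let $Q_r(z)$ be its open ball, and let $Q_r^-(z)$ and $Q_r^+(z)$ be the parts of that ball strictly before and after time $t$. Put
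$$[f]_{\beta,S}=\sup_{z\ne z'\in S}\frac{|f(z)-f(z')|}{\|z-z'\|^\beta}.$$

**The operator.** Let $L=\partial_t-\operatorname{div}A\nabla$. Here $A$ is a real measurable matrix function on $\mathbb R^{n+1}$, not necessarily symmetric, with $Av\cdot v\ge\lambda|v|^2$ and $|A|\le\lambda^{-1}$. A *solution* is a weak solution of $Lu=0$ with $u,\nabla u\in L^2_{\rm loc}$. We always take its continuous representative.

The fundamental solution $\Gamma=\Gamma_L$ vanishes for $t\le s$. For $t>s$ it satisfies Aronson's bounds [Ar], with $N=N(n,\lambda)$:
$$\frac{e^{-N|x-y|^2/(t-s)}}{N(t-s)^{n/2}}\le\Gamma(x,t;y,s)\le\frac{N e^{-|x-y|^2/(N(t-s))}}{(t-s)^{n/2}}.\tag{1}$$
In particular $\Gamma(z;\zeta)\le C\|z-\zeta\|^{-n}$. Also $\Gamma\le C\,\Gamma_H$, where $H=\partial_t-\frac N4\Delta$ is the operator called $\partial_t-M_2\Delta$ in [HHK].

For $L'\in\{L,H\}$ and compact $K$, the capacity $\operatorname{Cap}_{L'}(K)$ is the supremum of $\mu(K)$ over positive measures $\mu$ on $K$ whose potential $\Gamma_{L'}\mu=\int\Gamma_{L'}(\cdot\,;\zeta)\,d\mu(\zeta)$ is at most $1$ everywhere.

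**The boundary.** Let $\Omega\subset\mathbb R^{n+1}$ be open and nonempty. Let $T_{\min},T_{\max}\in[-\infty,\infty]$ be the infimum and supremum of $t$ on $\Omega$.

A point $\xi\in\partial\Omega$ is *singular* if $Q_r^-(\xi)\subset\Omega$ and $Q_r^+(\xi)\cap\Omega=\emptyset$ for some $r>0$. This condition is open in $\partial\Omega$, so the set $E$ of nonsingular boundary points is closed. Put $\delta(z)=\operatorname{dist}(z,E)$.

The *essential boundary* $\partial_e\Omega$ is $E$ if $\Omega$ is bounded, and $E\cup\{\infty\}$ otherwise. It is a nonempty compact subset of $\mathbb R^{n+1}\cup\{\infty\}$.

**The hypothesis.** The set $\Omega$ satisfies the *time-backwards capacity density condition* (TBCDC) for $L'$ if there are $a\in(0,1)$ and $b>0$ such that
$$\operatorname{Cap}_{L'}(R\setminus\Omega)\ge b\operatorname{Cap}_{L'}(R),\qquad R=\overline{B_r(x_0)}\times[t_0-r^2,\,t_0-a^2r^2].\tag{2}$$
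This is required for every $(x_0,t_0)\in\partial\Omega$ other than the singular points of time $T_{\max}$, and every $r>0$ with $16r^2<t_0-T_{\min}$. The definition in [HHK] also omits some points of time $T_{\min}$, where the condition is vacuous.

**Theorem.** *Suppose that $\Omega$ satisfies the TBCDC for $H$ or for $L$. There are $\alpha,\gamma\in(0,1)$ and $C$, depending only on $n,\lambda,a,b$, such that the following hold.*

**(A) Continuous data and parabolic measure.** *For every $f\in C(\partial_e\Omega)$ there is a unique solution $u_f$ in $\Omega$ that tends to $f(\xi)$ at every $\xi\in\partial_e\Omega$. For each $z\in\Omega$ there is a unique Radon measure $\omega^z$ on $\partial_e\Omega$ with $u_f(z)=\int f\,d\omega^z$ for all such $f$. It is a probability measure.*

**(B) Boundary estimates.** *Let $\xi\in E$ and $r>0$. Then $\omega^z(Q_r(\xi))\ge\frac12$ for $z\in\Omega\cap Q_{\gamma r}(\xi)$. If $u\ge0$ is a solution in $\Omega\cap Q_{2r}(\xi)$ that vanishes continuously on $E\cap Q_{2r}(\xi)$, then*
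$$u(z)\le C\Big(\frac{\delta(z)}r\Big)^\alpha\sup_{\Omega\cap Q_{2r}(\xi)}u,\qquad z\in\Omega\cap Q_r(\xi).$$

**(C) Hölder data.** *Let $E\neq\emptyset$. Then $\omega^z(E)=1$. If $0<\beta<\alpha$ and $[f]_{\beta,E}<\infty$, then $u(z)=\int_Ef\,d\omega^z$ is the unique solution with $[u]_{\beta,\Omega}<\infty$ and boundary values $f$ on $E$. It satisfies*
$$[f]_{\beta,E}\le[u]_{\beta,\Omega}\le C[f]_{\beta,E}.$$

Parts (A), (B) and (C) contain Theorems 1.9, 1.2 and 1.7 of [HHK], respectively. In the last of these the Hölder datum also belongs to $C(\partial_e\Omega)$. Then $u=u_f$, so the value at infinity is attained too. If $E=\emptyset$, then $\partial_e\Omega=\{\infty\}$ and every $u_f$ is constant.

## 2. Previous proofs, and what is new

**The proof in [HHK].** That paper answered a question of Genschaw and Hofmann [GH]. Its proof has four stages.

1. Mollify $A$, and obtain parabolic measure in bounded sets from the Wiener criterion of Garofalo and Lanconelli [GL], extended to nonsymmetric matrices.
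2. Prove the lower bound in (B), following Mourgoglou and Puliatti [MP], and iterate it to get boundary decay.
3. Deduce Hölder bounds, following the elliptic work [CHMPZ], and remove the mollification.
4. Reach unbounded sets by truncating the domain and the data.

**The potential-theoretic route.** For bounded $\Omega$, part (A) also follows from Perron's method and a Wiener-type test for measurable coefficients. Such tests go back to Lanconelli [La]. They were developed, with boundary moduli of continuity, by Lanconelli, Tralli and Uguzzoni [LTU]. Jung, Kim and Lee [JKL] recently reached the critical Gaussian exponent and allow nonsymmetric $A$. This route uses superparabolic functions, balayage and the continuous Dirichlet problem in cylinders, in addition to the test itself.

Lanconelli also proved that all Gaussian capacities are comparable [La, Proposizione 2]. So the two hypotheses in the Theorem are in fact equivalent. We do not use this.

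**Cylindrical domains.** Hara [Ha], following Ancona [An], constructs global supersolution barriers in cylinders. That construction takes a boundary Hölder estimate as its input.

**What is new.** The contribution of this paper is the proof, and specifically the direct construction of the following barrier.

**Proposition.** *Under the hypothesis of the Theorem, there are $\alpha\in(0,1)$ and $C_*\ge1$, depending only on $n,\lambda,a,b$, such that for every $\xi\in E$ there is a solution $w_\xi$ in $\Omega$ with*
$$\|z-\xi\|^\alpha\le w_\xi(z)\le C_*\|z-\xi\|^\alpha\qquad\text{for all }z\in\Omega.\tag{3}$$

The barrier is
$$w_\xi(z)=\sum_{r\in2^{\mathbb Z}}r^\alpha\big(p_r(\xi)-p_r(z)\big),\tag{4}$$
where $p_r$ is the potential of a measure lying outside $\Omega$, at distance about $r$ from $\xi$.

Summing over scales is an old idea. It appears in Bishop's construction of peak functions [Bi] and in the Wiener function $\sum_l q^l(1-V_l)$ of [LU, LTU]. In the latter, $V_l$ is the balayage potential of a piece of the complement that contains $\xi$. Its terms are nonnegative, and the hard part is to show that they vanish at $\xi$.

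In (4) the measures stay away from $\xi$, so each term vanishes there by *interior* regularity. The terms may change sign, but the sum is positive once $\alpha$ is small.

As a result, we need no Wiener test, Perron method, balayage, smoothing of coefficients or boundary iteration. Unbounded sets need no separate construction.

Sections 5 and 6 use familiar ideas. Existence is by Wiener's exhaustion [Wi]. The passage from boundary to global Hölder bounds is as in [Ai, CHMPZ, HHK].

## 3. Classical tools

Besides (1), we use the following facts about $L$. None of them concerns continuity at a boundary. Constants $c,C>0$ depend only on $n,\lambda,a,b$. For $z=(x,t)$, put $P_r(z)=B_r(x)\times(t-r^2,t]$.

**(F1) Interior estimates** ([Na, Mo]; see [Li, Chapter VI]). There is $\theta=\theta(n,\lambda)\in(0,1)$ such that, if $u$ is a solution in an open set containing $P_r(z)$, then
$$|u(z')-u(z)|\le C\Big(\frac{\|z'-z\|}r\Big)^\theta\sup_{P_r(z)}|u|,\qquad z'\in P_r(z).$$
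If also $u\ge0$ in $P_r(z)$, then Harnack's inequality gives $u(x,t-r^2/2)\le Cu(x,t)$.

**(F2) Compactness.** A locally uniformly bounded sequence of solutions has a subsequence that converges locally uniformly to a solution. This follows from (F1), the Arzelà–Ascoli theorem and Caccioppoli's inequality.

**(F3) Potentials.** If $\mu$ is a finite measure with compact support, then $\Gamma\mu$ is a solution off that support. Indeed, $\Gamma(\cdot\,;\zeta)$ is a solution off $\zeta$, and (1) and Caccioppoli's inequality justify integrating in $\zeta$.

**(F4) Energy solutions in a cylinder.** Let $D\subset\mathbb R^n$ be any bounded open set, $I=[s,s']$, $F\in C^\infty(\mathbb R^{n+1})$ and $g\in L^2(D)$. There is a solution $v$ in $D\times(s,s')$ with
$$v-F\in L^2(I;H^1_0(D))\cap C(I;L^2(D)),\qquad v(\cdot,s)=g.$$
Suppose $h$ is a solution near $\overline D\times I$, with $F\le h$ on $D\times I$ and $g\le h(\cdot,s)$. Then $v(\cdot,t)\le h(\cdot,t)$ a.e. for every $t\in I$. The same holds with all inequalities reversed.

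Existence is Lions' theorem [LM, Chapter 3], applied to $L(v-F)=-LF\in L^2(I;H^{-1}(D))$. Comparison is the energy estimate for $(v-h)_+$. This function lies in $L^2(I;H^1_0(D))$ because $0\le(v-h)_+\le(v-F)_+$.

## 4. The barrier

Let $L'\in\{L,H\}$ be the operator for which (2) holds. By the Gaussian upper bound, $\int\Gamma_{L'}(z;y,s)\,dy\le C$. So Lebesgue measure on the cylinder $R$ has potential at most $Cr^2$. Its mass is $cr^{n+2}$, and hence $\operatorname{Cap}_{L'}(R)\ge cr^n$. Thus, whenever (2) applies,
$$\operatorname{Cap}_{L'}(R\setminus\Omega)\ge cr^n.\tag{5}$$

**Lemma 1.** *Let $\xi\in E$ and $r>0$. There is a solution $p_r$ in $\Omega\cup Q_{ar}(\xi)$ such that, for $z\in\Omega$ and $\rho=\|z-\xi\|$,*
$$c_0\le p_r(\xi)\le1,\qquad 0\le p_r(z)\le C\Big(\frac r\rho\Big)^n,\qquad|p_r(z)-p_r(\xi)|\le C\Big(\frac\rho r\Big)^\theta.$$
*Here $c_0>0$ depends only on $n,\lambda,a,b$.*

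*Proof.* Write $\xi=(x_0,t_0)$. For a small constant $c_1\le1/N$, we first find a measure $\mu$ of mass exactly $c_1r^n$, supported in
$$\big(\overline{B_r(x_0)}\times[t_0-17r^2,\,t_0-a^2r^2]\big)\setminus\Omega,$$
with $\Gamma\mu\le1$ on $\Omega\cup Q_{ar}(\xi)$.

- If $16r^2<t_0-T_{\min}$, take a constant multiple of a measure supplied by (5), and use $\Gamma\le C\,\Gamma_{L'}$.
- Otherwise, put the mass $c_1r^n$ at $(x_0,t_0-17r^2)$. Every point of $\Omega\cup Q_{ar}(\xi)$ has time greater than $t_0-16r^2$, so (1) gives $\Gamma\mu\le Nc_1\le1$ there.

Let $p_r=\Gamma\mu$. By (F3) it is a solution in $\Omega\cup Q_{ar}(\xi)$, with values in $[0,1]$. The lower bound in (1) gives
$$p_r(\xi)\ge c_1N^{-1}17^{-n/2}e^{-N/a^2}=:c_0.$$

The support of $\mu$ lies within distance $5r$ of $\xi$. So for $\rho\ge10r$ the second estimate follows from $\Gamma(z;\zeta)\le C\|z-\zeta\|^{-n}$. For $\rho<ar/2$ the third estimate is (F1), applied with radius $ar/2$ at the later of $z$ and $\xi$. In the remaining ranges, both estimates follow from $0\le p_r\le1$. ∎

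**Proof of the Proposition.** Let $0<\alpha\le\theta/2$ and define $w_\xi$ by (4). Fix $z\in\Omega$ and put $\rho=\|z-\xi\|$. With all sums over $r\in2^{\mathbb Z}$,
$$w_\xi(z)=\sum_{r\le\rho}r^\alpha p_r(\xi)\;-\;\sum_{r\le\rho}r^\alpha p_r(z)\;+\;\sum_{r>\rho}r^\alpha\big(p_r(\xi)-p_r(z)\big).$$

By Lemma 1, the absolute values of the terms in the last two sums add up to at most
$$C\rho^\alpha\sum_{r\le\rho}\Big(\frac r\rho\Big)^n+C\rho^\alpha\sum_{r>\rho}\Big(\frac\rho r\Big)^{\theta/2}\le C_1\rho^\alpha,$$
where **$C_1$ does not depend on $\alpha$**.

The first sum, however, has size $\rho^\alpha/\alpha$. Indeed, $c_0\le p_r(\xi)\le1$ and
$$\frac{\rho^\alpha}\alpha\le\frac{(\rho/2)^\alpha}{1-2^{-\alpha}}\le\sum_{r\le\rho}r^\alpha\le\frac{\rho^\alpha}{1-2^{-\alpha}}\le\frac{2\rho^\alpha}\alpha.$$
Therefore
$$\Big(\frac{c_0}\alpha-C_1\Big)\rho^\alpha\le w_\xi(z)\le\Big(\frac2\alpha+C_1\Big)\rho^\alpha.$$

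Taking $\alpha=\min\{\theta/2,\ c_0/(C_1+1)\}$ and $C_*=2/\alpha+C_1$ gives (3). The series converges absolutely, and its partial sums are solutions bounded in absolute value by $C_*\rho^\alpha$. So $w_\xi$ is a solution by (F2). ∎

## 5. Proof of (A)

The next two lemmas hold in every open set $\Omega$.

**Lemma 2 (maximum principle).** *Let $v$ be a solution in an open set $U\subset\Omega$. Suppose that $\limsup v\le0$ at every point of $\partial U\cap\{t<T_{\max}\}$, and at $\infty$ if $U$ is unbounded. Then $v\le0$.*

*Proof.* Suppose $v(x_1,t_1)>0$. Since $t_1<T_{\max}$, the set
$$\{(x,t)\in U:\ t\le t_1,\ v(x,t)\ge v(x_1,t_1)\}$$
is compact. Among the points where $v$ attains its maximum on this set, choose an earliest one, $z_*$. For small $r$, the solution $v(z_*)-v$ is nonnegative in $P_r(z_*)$ and vanishes at $z_*$. By Harnack's inequality it vanishes at an earlier point, a contradiction. ∎

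**Lemma 3 (exhaustion).** *Let $F\in C_c^\infty(\mathbb R^{n+1})$. There is a solution $u$ in $\Omega$, tending to $0$ at $\infty$ if $\Omega$ is unbounded, such that for every solution $h$ in $\Omega$,*
$$F\le h\ \text{ in }\Omega\ \Longrightarrow\ u\le h,\qquad\qquad F\ge h\ \text{ in }\Omega\ \Longrightarrow\ u\ge h.$$

*Proof.* Translate time so that $\operatorname{supp}F\subset\{t>0\}$. Fix an integer $k\ge1$. For $i=0,1,2,\dots$, let
$$I_i=\Big[\frac ik,\frac{i+1}k\Big],\qquad D_i=\big\{x\in B_k(0):\operatorname{dist}(\{x\}\times I_i,\ \Omega^c)>1/k\big\}.$$
Each $D_i$ is bounded and open, possibly empty, and $\overline{D_i}\times I_i\subset\Omega$.

Define $u_k$ forwards in time. For $t\le0$ put $u_k=F=0$. For $i/k<t\le(i+1)/k$, put $u_k=F$ outside $D_i$. Inside $D_i$, let $u_k$ be the solution from (F4) with lateral data $F$ and initial value $u_k(\cdot,i/k)$.

Induction on $i$, using the comparison in (F4), gives the following.

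> $(*)$ If $h$ is a solution in $\Omega\cap\{t>-1\}$ and $F\le h$ there, then $u_k\le h$ a.e. on every time slice of that set. The same holds with both inequalities reversed.

Let $G=\Gamma(\cdot\,;0,-2)$. By (1), $G$ is bounded on $\{t>-1\}$, tends to $0$ at infinity, and has a positive lower bound on $\operatorname{supp}F$. Choose $M$ with $|F|\le MG$. Then $(*)$ gives $|u_k|\le MG$ for $t>-1$. In particular, the $u_k$ are uniformly bounded.

Let $B\times J$ be an open cylinder with compact closure in $\Omega$. For large $k$ we have $B\subset D_i$ whenever $I_i$ meets $J$. Then $u_k\in L^2(J;H^1(B))\cap C(J;L^2(B))$, and $u_k$ solves the equation in $B\times J$ away from the times $i/k$. By continuity in $L^2(B)$, the boundary terms at those times cancel in the weak formulation. So $u_k$ is a solution in $B\times J$.

By (F2) and a diagonal argument, a subsequence converges locally uniformly to a solution $u$ in $\Omega$. It inherits $(*)$ and the bound by $MG$, and it equals $F=0$ for $t\le0$. This proves the lemma. ∎

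We now return to the hypothesis of the Theorem. If $\xi\in\partial\Omega$ and $Q_r^-(\xi)\subset\Omega$ for some $r$, then $\xi$ has time greater than $T_{\min}$ and (5) fails there at small radii. So $\xi$ must be a singular point of time $T_{\max}$. In particular,
$$\partial\Omega\cap\{t<T_{\max}\}\subset E.\tag{6}$$
This also shows that the semi-singular boundary of [HHK] is empty, so their normal boundary $\partial_n\Omega$ equals $\partial_e\Omega$.

**Proof of (A).** Let $V$ be the linear space of those $f\in C(\partial_e\Omega)$ that are the boundary values of some solution $u_f$. By Lemma 2 and (6),
$$\min f\le u_f\le\max f.\tag{7}$$
Hence $u_f$ is unique. By (7) and (F2), $V$ is closed under uniform limits. It contains the constants.

Let $F\in C_c^\infty(\mathbb R^{n+1})$, let $u$ be given by Lemma 3, and put $K=[F]_{\alpha,\mathbb R^{n+1}}$. For each $\xi\in E$, (3) gives
$$F(\xi)-Kw_\xi\le F\le F(\xi)+Kw_\xi\qquad\text{in }\Omega.$$
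Both bounds are solutions, so $u$ lies between them as well. Thus
$$|u(z)-F(\xi)|\le C_*K\|z-\xi\|^\alpha.$$
Since also $u\to0$ at infinity, we have $F|_{\partial_e\Omega}\in V$, where $F(\infty)=0$. The Stone–Weierstrass theorem now gives $V=C(\partial_e\Omega)$.

By (7), $f\mapsto u_f(z)$ is a positive linear functional that sends $1$ to $1$. The Riesz representation theorem gives the unique measure $\omega^z$, and it is a probability. ∎

## 6. Proofs of (B) and (C)

Fix $\xi\in E$. Let $f_m=\min(\|\cdot-\xi\|^\alpha,m)$, with $f_m(\infty)=m$. By (3), (6) and Lemma 2, $u_{f_m}\le w_\xi$. Letting $m\to\infty$ shows that $\omega^z$ gives no mass to $\infty$, and that
$$\int_E\|\zeta-\xi\|^\beta\,d\omega^z(\zeta)\le C_*\|z-\xi\|^\beta\qquad(z\in\Omega,\ \xi\in E)\tag{8}$$
for $\beta=\alpha$. By Jensen's inequality, (8) holds for all $0<\beta\le\alpha$.

**Proof of (B).** Chebyshev's inequality and (8) give
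$$1-\omega^z(Q_r(\xi))\le C_*\big(\|z-\xi\|/r\big)^\alpha.$$
This proves the first claim, with $\gamma=(2C_*)^{-1/\alpha}$.

For the second claim, let $S=\sup_{\Omega\cap Q_{2r}(\xi)}u$ and $z\in\Omega\cap Q_r(\xi)$. We may assume that $S<\infty$ and $\delta(z)<r/2$. Choose $\zeta\in E$ nearest to $z$, and let $U=\Omega\cap Q_{r/2}(\zeta)$. Then $z\in U$ and $\overline U\subset Q_{2r}(\xi)$.

By (6), a point of $\partial U\cap\{t<T_{\max}\}$ lies either in $E$, where $u\to0$, or in $\Omega\cap\partial Q_{r/2}(\zeta)$, where $w_\zeta\ge(r/2)^\alpha$. So Lemma 2 gives $u\le S(2/r)^\alpha w_\zeta$ in $U$. In particular,
$$u(z)\le2C_*S\big(\delta(z)/r\big)^\alpha.\qquad∎$$

**Proof of (C).** Put $K=[f]_{\beta,E}$. By (8), the integral defining $u$ converges absolutely, and
$$|u(z)-f(\xi)|\le C_*K\|z-\xi\|^\beta\qquad(z\in\Omega,\ \xi\in E).\tag{9}$$
So $u$ has boundary values $f$ on $E$, which implies $K\le[u]_{\beta,\Omega}$.

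*The function $u$ is a solution.* Take $\chi_j\in C_c(\mathbb R^{n+1})$ with $0\le\chi_j\uparrow1$. The solutions $u_{\chi_jf}$ converge pointwise to $u$. By (8), they are bounded in absolute value by $|f(\xi)|+C_*K\|z-\xi\|^\beta$ for any fixed $\xi\in E$. Now apply (F2).

*The Hölder bound.* Let $z,z'\in\Omega$, with $z'$ no later than $z$. Put $\rho=\|z-z'\|$ and $d=\delta(z)$, and choose $\xi\in E$ nearest to $z$.

If $\rho\ge d$, both points lie within $2\rho$ of $\xi$. Then (9) gives $|u(z)-u(z')|\le3C_*K\rho^\beta$.

If $\rho<d$, then $z'\in P_d(z)$. The connected set $P_d(z)$ contains $z$ and, by (6), misses $\partial\Omega$. So it lies in $\Omega$. On this set, (9) gives $|u-f(\xi)|\le2C_*Kd^\beta$. Applying (F1) to $u-f(\xi)$ and using $\beta<\theta$, we get
$$|u(z)-u(z')|\le CK(\rho/d)^\theta d^\beta\le CK\rho^\beta.$$

*Uniqueness.* The difference $v$ of two solutions of the problem vanishes on $E$. So for a fixed $\xi\in E$ it satisfies $|v(z)|\le[v]_{\beta,\Omega}\|z-\xi\|^\beta$. Since $\beta<\alpha$, Lemma 2 applies to $\pm v-\varepsilon w_\xi$ for every $\varepsilon>0$. Hence $v=0$. ∎

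This completes the proof of the Theorem.

## 7. The geometric sufficient condition

For completeness, we recall why the Theorem applies under the time-backwards Hausdorff content condition. The argument is essentially that of [HHK].

Let $\mathcal H^s_\infty$ denote parabolic Hausdorff content. Suppose that, for some $\kappa,\varepsilon>0$ and for the points $\xi$ and radii $r$ in (2),
$$\mathcal H_\infty^{n+\varepsilon}\big(Q_r^-(\xi)\setminus\Omega\big)\ge\kappa r^{n+\varepsilon}.$$
Constants may now depend on $\kappa$ and $\varepsilon$.

The slab $Q_r^-(\xi)\setminus R$ is covered by $C(n)a^{-n}$ sets of diameter at most $ar$. Its content is therefore at most $C(n)a^\varepsilon r^{n+\varepsilon}$. For small $a$, it follows that $R\setminus\Omega$ has content at least $\kappa r^{n+\varepsilon}/2$.

Frostman's lemma [Ma, Chapter 8] gives a measure $\nu$ on $R\setminus\Omega$, of mass at least $cr^{n+\varepsilon}$, with $\nu(Q_s(z))\le s^{n+\varepsilon}$ for all $z$ and $s$. Summing over dyadic annuli gives
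$$\Gamma\nu\le C\sum_{j\ge0}(2^{-j}r)^\varepsilon+Cr^{-n}\nu(R)\le Cr^\varepsilon.$$
So $\operatorname{Cap}_L(R\setminus\Omega)\ge cr^n$. Also $\operatorname{Cap}_L(R)\le Cr^n$, because $\Gamma(\xi;\cdot)\ge cr^{-n}$ on $R$. Thus (2) holds for every $L$.
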